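\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{One Budget: Optimal Delegation of Many Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a principal who delegates many decisions do better than put them under one
budget? With quadratic losses and a constant bias, a budget is known to be
optimal when the states are i.i.d.\ normal. We remove normality in two ways,
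allowing arbitrary randomized mechanisms. First, if the principal knows only the
mean and covariance matrix of the state, then in every dimension either one
linear budget or full discretion is exactly optimal. The budget weights solve an
eigenvalue problem, and the worst case is a gamma distribution along a ray. We
also solve the problem with unknown correlations, where, unlike in screening
with transfers, linking the decisions remains valuable. Second, for $d$ i.i.d.\
decisions with any known regular prior, the optimal total loss converges to the
variance of a single state, which a budget attains. We find the exact limit for
affine biases as well, and show that the optimal loss per decision has order
exactly $1/d$ for a broad class of state-dependent biases.
\end{abstract}

\section{Introduction}\label{sec:intro}

Authority usually comes in bundles. A ministry chooses spending on many
programs, a division manager funds many projects, and a regulated firm sets many
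prices. The overseer knows less about each choice than the decision maker does,
expects the choices to be tilted, and often cannot correct the tilt with money.
The usual response is a budget, which limits a weighted total and leaves its
composition free.

For one decision, theory explains well when such a limit is optimal
\citep{H84,AM08,KM09,AB13}. For several decisions much less is known, because
freedom on one decision can pay for restraint on another. \citet{F16} proves
that a budget is optimal when losses are quadratic, biases are constant, and
states are i.i.d.\ normal. For other distributions he shows that suitable caps
make the loss per decision vanish as the number of independent decisions grows.
This bounds the loss of caps from above. It leaves open whether a curved menu,
a quota or a system of lotteries could remove most of the loss that remains. It
also leaves open what to do when the states are correlated or their distribution
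is unknown.

We answer these questions. The agent's ideal action is a vector
$\theta\in\R^d$ and the principal's is $\theta-b$. In the main model the
principal knows the mean $\mu$ and the covariance matrix $\Sigma$ of $\theta$,
and nothing else. She solves
\[
\inf_{\pi\in\Pi}\ \sup_{G\in\mathcal G(\mu,\Sigma)}\
\E_{G,\pi}\,|a-(\theta-b)|^2,
\]
where $\Pi$ contains all randomized incentive-compatible mechanisms.

Theorem~\ref{thm:main} solves this problem for every $(d,b,\mu,\Sigma)$. If
$bb^\top-\Sigma$ has no positive eigenvalue, full discretion is optimal.
Otherwise it has exactly one, $\lambda$. With $n$ the corresponding unit
eigenvector, oriented so that $n\cdot b>0$, an optimal mechanism lets the agent
choose any action with
\[
n\cdot a\le n\cdot(\mu-b).
\]
The optimal loss is $|b|^2-\lambda$. Further constraints and lotteries add
nothing.

If the correlations are unknown too, one budget is still optimal, but it covers
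only the decisions whose bias is large relative to their standard deviation
(Theorem~\ref{thm:corr}). It can strictly outperform every rule that treats the
decisions separately, even when the marginal distributions are known exactly.

Knowledge of the whole prior helps little once there are many decisions. A
budget is within a factor $1+4C/|b|^2$ of the Bayesian optimum, where $C$ is the
Poincar\'e constant of the prior (Theorem~\ref{thm:prior}). For i.i.d.\
decisions with a common bias, $C$ does not depend on $d$, while $|b|^2$ grows
linearly. Theorem~\ref{thm:many} gives the exact limit of the optimal total
loss for constant and affine biases, and its exact order for more general ones.

The method comes from \citet{J26}, who studies one decision with a known mean
and finds a saddle point by \emph{double indifference}. Nature uses an
exponential tail, which cancels the coefficient on the mechanism in the
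principal's envelope formula. The principal randomizes her cap so that her
payoff is affine on nature's support. With several decisions, we use the
envelope formula along a ray, and it prices only the part of the bias that lies
along the ray. We bound the remaining part by the agent's own loss. This adds a
term to the cancellation equation and turns the exponential distribution into a
gamma distribution. The same two ingredients yield the bounds for a known prior.

\paragraph{Related literature.}
The closest work on multidimensional delegation is \citet{F16}. The budgets and
caps that we prove optimal are of the kinds he proposes; our contribution is the
choice of weights and the matching lower bounds. \citet{KM12} study two
decisions driven by one state. \citet{K22} describes incentive compatibility
through convex indirect utilities, extending \citet{KM09}, and characterizes
when a given mechanism is optimal for a given prior. Lemma~\ref{lem:env} is a
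consequence of that description. The idea that information orthogonal to the
bias can be obtained for free goes back to \citet{B02}.

\citet{JS07} show that linking many decisions approaches the first best.
\citet{BK23} give unimprovable ex post error guarantees for quotas with finitely
many types. To our knowledge, Theorems~\ref{thm:prior} and~\ref{thm:many} are
the first lower bounds that match the expected loss of caps for general
continuous priors.

Mean--variance ambiguity originates with \citet{S58}. \citet{C17} proves that,
with transfers, a principal who knows only the marginal distributions should
screen each dimension separately. Corollary~\ref{cor:sep} shows that this fails
in delegation. \citet{F14} studies many decisions under a different kind of
ambiguity, about the agent's preferences.

Section~\ref{sec:env} sets up the model. Section~\ref{sec:heur} derives the
candidate solution and Section~\ref{sec:main} verifies it.
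Section~\ref{sec:ext} treats unknown correlations, known priors and
state-dependent biases. Section~\ref{sec:disc} discusses the results and their
limits.

\section{Environment}\label{sec:env}

\subsection{Preferences}

There are $d\ge1$ decisions. The agent observes a state $\theta\in\R^d$, and an
action $a\in\R^d$ is taken. The agent loses $|a-\theta|^2$ and the principal
loses $|a-(\theta-b)|^2$, where $b\ne0$ is known and $|\cdot|$ is the Euclidean
norm. Weights on the decisions that are common to both parties can be absorbed
by rescaling. Money cannot change hands, and the agent cannot opt out.

\subsection{Mechanisms and incentives}

A mechanism $\pi$ measurably assigns to each report $\theta\in\R^d$ a lottery
over actions with a finite second moment. Let $m(\theta)$ be its mean and let
$q(\theta)=\E|a-m(\theta)|^2$. The mechanism is incentive compatible, written
$\pi\in\Pi$, if
\[
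|\theta-m(\theta)|^2+q(\theta)\le|\theta-m(\theta')|^2+q(\theta')
\qquad\text{for all }\theta,\theta'\in\R^d.
\]
Requiring this on all of $\R^d$ is without loss. A mechanism on a smaller type
space can be extended by letting the other types choose from the closure of its
set of pairs $(m,q)$.

Define
\[
r(\theta)=\theta-m(\theta),\qquad
w(\theta)=\tfrac12\bigl(|r(\theta)|^2+q(\theta)\bigr),\qquad
\rho(\theta)=\sqrt{2w(\theta)}.
\]
Thus $r$ measures how far the agent is held back, and $2w$ is his loss. The
principal's loss in state $\theta$ is
\begin{equation}\label{eq:loss}
\ell=|b-r|^2+q=|b|^2-2\,b\cdot r+2w.
\end{equation}
We write $L(\pi,G)=\E_G[\ell(\theta)]$.

\begin{lemma}[Envelope properties]\label{lem:env}
Let $\pi\in\Pi$.
\begin{enumerate}
\item[(a)] The function $\rho$ is $1$-Lipschitz, and $|r|\le\rho$.
\item[(b)] For all $\theta_0,v\in\R^d$, the map $x\mapsto w(\theta_0+xv)$ is
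locally Lipschitz, with derivative $v\cdot r(\theta_0+xv)$ for almost every $x$.
\item[(c)] $\nabla w=r$ almost everywhere in $\R^d$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:env}. By (a), $r$ grows at most linearly and
$w$ at most quadratically. Hence $L(\pi,G)$ is finite whenever $G$ has finite
second moments.

\subsection{Budgets}

\begin{definition}[Budget]
A \emph{budget} with unit weight vector $n$ and ceiling $z$ lets the agent pick
any action with $n\cdot a\le z$. \emph{Full discretion} lets him pick any
action.
\end{definition}

Under a budget the agent chooses $a=\theta-(n\cdot\theta-z)_+\,n$, where
$x_+=\max\{x,0\}$. Under full discretion he chooses $a=\theta$, and the
principal loses $|b|^2$ in every state.

\subsection{Information and robustness}\label{sec:info}

Fix $\mu\in\R^d$ and a positive semidefinite matrix $\Sigma$, possibly singular.
Let $\mathcal G(\mu,\Sigma)$ be the set of distributions on $\R^d$ with this
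mean and covariance. The principal chooses $\pi\in\Pi$ to minimize
$\sup_{G\in\mathcal G(\mu,\Sigma)}L(\pi,G)$.

For a particular prior, a budget can be far from optimal. Suppose that the
$\theta_i$ are independent and equally likely to be $0$ or $1$, and that
$|b_i|<1/2$. The menu $\prod_i\{-b_i,1-b_i\}$ gives the principal her ideal
action in every state, which no budget does. This menu depends on the exact
location of the atoms, and the robust criterion gives no credit for such
details.

\section{Finding the candidates by double indifference}\label{sec:heur}

\paragraph{Heuristic derivation.}
This paragraph only motivates the definitions; the proofs do not rely on it.
Guess that a budget with weights $n$ always binds, and let $X>0$ be the amount by
which the agent's ideal action exceeds the ceiling. Then $r=Xn$ and $w=X^2/2$.
The loss \eqref{eq:loss} is quadratic in $\theta$, so nature is indifferent among
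all such distributions with the prescribed moments.

To make the principal indifferent, let nature move the state along a ray with
direction $v$, where $n\cdot v=1$, and give $X$ a density $g$. Suppose that
$b=\alpha v+\gamma n$. By Lemma~\ref{lem:env}(b),
$b\cdot r=\alpha w'+\gamma\,n\cdot r$. Since $|r|^2\le2w$, a small change
$\delta w$ can raise $n\cdot r$ by $\delta w/X$. After an integration by parts,
the coefficient on $\delta w$ in the expected loss vanishes when
\begin{equation}\label{eq:ode}
\alpha g'(x)=\Bigl(\frac{\gamma}{x}-1\Bigr)g(x).
\end{equation}
For $\gamma=0$ this gives the exponential density of \citet{J26}. For $\gamma>0$
it gives a gamma density. Matching its moments to $(\mu,\Sigma)$ forces $n$ to be
an eigenvector of $bb^\top-\Sigma$.

\paragraph{The candidate mechanism.}
The form $bb^\top-\Sigma$ is nonpositive on the hyperplane orthogonal to $b$. It
therefore has at most one positive eigenvalue, counted with multiplicity. Let
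$\lambda$ be that eigenvalue, and let $\lambda=0$ if there is none.

If $\lambda=0$, let $\pi^*$ be full discretion. If $\lambda>0$, let $n$ be a unit
eigenvector, and put $B=b\cdot n$ and $s=\sqrt{n^\top\Sigma n}$. Then
\begin{equation}\label{eq:eig}
Bb=\Sigma n+\lambda n,\qquad \lambda=B^2-s^2.
\end{equation}
In particular $B\neq0$, and we orient $n$ so that $B>0$. Let $\pi^*$ be the
budget with weights $n$ and ceiling $n\cdot(\mu-b)$.

The next lemma applies to this budget and to others.

\begin{lemma}[Quadratic equalization]\label{lem:quad}
Let $n$ be any unit vector with $B=b\cdot n>0$, and let $\pi$ be the budget with
weights $n$ and ceiling $n\cdot(\mu-b)$. If $G$ has mean $\mu$ and finite second
moments, then
\[
L(\pi,G)\le|b|^2-B^2+\Var_G(n\cdot\theta).
\]
Equality holds if and only if $n\cdot\theta\ge n\cdot(\mu-b)$ almost surely.
\end{lemma}

\begin{proof}
Put $x=n\cdot(\theta-\mu+b)$. Then $r=x_+n$ and $q=0$, so
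\[
\ell=|b|^2-2Bx_++x_+^2\le|b|^2-2Bx+x^2=|b|^2-B^2+(x-B)^2.
\]
The inequality is strict exactly when $x<0$. Take expectations, using $\E x=B$.
\end{proof}

\paragraph{The candidate gamma distribution.}
If $\lambda>0$ and $s=0$, the principal will attain zero loss, and we let $G^*$
be any member of $\mathcal G(\mu,\Sigma)$. We exclude this case until the proof
of Theorem~\ref{thm:main}. Define
\[
(\alpha,\gamma,v)=
\begin{cases}
\bigl(s^2/B,\ \lambda/B,\ \Sigma n/s^2\bigr),&\lambda>0,\\[3pt]
(1,\ 0,\ b),&\lambda=0.
\end{cases}
\]
Let $X$ have density $g(x)\propto x^{\gamma/\alpha}e^{-x/\alpha}$ on
$(0,\infty)$. Let $Z$ be an independent centered normal vector with covariance
$\Sigma-\Var(X)\,vv^\top$. The candidate $G^*$ is the law of
\begin{equation}\label{eq:Gstar}
\theta=\mu+(X-\E X)\,v+Z.
\end{equation}

\begin{lemma}[Gamma equalization]\label{lem:gamma}
\leavevmode
\begin{enumerate}
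\item[(a)] $G^*$ is well defined and belongs to $\mathcal G(\mu,\Sigma)$.
\item[(b)] If $\lambda>0$, then $b=\alpha v+\gamma n$, $\E X=B$, and
$X=n\cdot(\theta-\mu+b)$ almost surely.
\item[(c)] If $f$ is locally Lipschitz on $[0,\infty)$ and $f,f'$ grow at most
polynomially, then
\[
\alpha\,\E f'(X)=
\begin{cases}
\E f(X)-\gamma\,\E[f(X)/X],&\lambda>0,\\
\E f(X)-f(0),&\lambda=0.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $X$ has mean $\alpha+\gamma$ and variance
$\alpha(\alpha+\gamma)$. These equal $B$ and $s^2$ if $\lambda>0$, and both equal
$1$ if $\lambda=0$. In the first case the covariance of $Z$ is
$\Sigma-\Sigma nn^\top\Sigma/s^2$, which is positive semidefinite by the
Cauchy--Schwarz inequality. In the second it is $\Sigma-bb^\top$, which is
positive semidefinite because $\lambda=0$. The moments of $\theta$ follow from
\eqref{eq:Gstar}.

(b) The decomposition of $b$ is \eqref{eq:eig}. Also $n\cdot v=1$ and
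$\Var(n\cdot Z)=s^2-s^2=0$, so $n\cdot(\theta-\mu)=X-B$.

(c) Integrate by parts and use \eqref{eq:ode}. If $\gamma>0$, then $g(0)=0$ and
$\E[1/X]<\infty$. If $\gamma=0$, then $\alpha g(0)=1$.
\end{proof}

Part (c) is a form of the classical Stein identity for the gamma distribution;
see \citet{DZ91}.

\section{Main result: a saddle point in every dimension}\label{sec:main}

\begin{theorem}[Saddle point]\label{thm:main}
For every $\pi\in\Pi$ and every $G\in\mathcal G(\mu,\Sigma)$,
\[
L(\pi^*,G)\le L(\pi^*,G^*)=|b|^2-\lambda\le L(\pi,G^*).
\]
Consequently,
\[
\inf_{\pi\in\Pi}\sup_{G\in\mathcal G(\mu,\Sigma)}L(\pi,G)
=\sup_{G\in\mathcal G(\mu,\Sigma)}\inf_{\pi\in\Pi}L(\pi,G)=|b|^2-\lambda.
\]
One budget is optimal if $\lambda>0$, and full discretion is optimal if
$\lambda=0$.
\end{theorem}

\paragraph{Roadmap.}
Step~1 writes the loss of an arbitrary mechanism under $G^*$ as $|b|^2-\lambda$
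plus a nonnegative remainder. Step~2 bounds the loss of $\pi^*$ under an
arbitrary distribution.

\subsection{Step 1: the principal's best response to $G^*$}

\begin{proposition}[Loss decomposition]\label{prop:dec}
For every $\pi\in\Pi$,
\[
L(\pi,G^*)=
\begin{cases}
\displaystyle |b|^2-\lambda+\gamma\,\E\Bigl[\frac{|r(\theta)-Xn|^2+q(\theta)}{X}\Bigr],
&\lambda>0,\\[10pt]
|b|^2+2\,\E\,w(\mu-b+Z),&\lambda=0.
\end{cases}
\]
In particular, $L(\pi,G^*)\ge|b|^2-\lambda$. If $\lambda>0$, equality requires
that $r=Xn$ and $q=0$ almost surely, so that $\pi$ agrees with $\pi^*$ under
$G^*$.
\end{proposition}

\begin{proof}
Condition on $Z$ and put $f(x)=w(\mu+(x-\E X)v+Z)$. By Lemma~\ref{lem:env},
$f'=v\cdot r$ almost everywhere, and $f$ meets the conditions of
Lemma~\ref{lem:gamma}(c). We may then integrate over $Z$, because $w$ is at most
a constant times $1+X^2+|Z|^2$ and $Z$ is independent of $X$.

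Let $\lambda>0$. Since $b=\alpha v+\gamma n$,
\[
\E[b\cdot r]=\alpha\,\E f'(X)+\gamma\,\E[n\cdot r]
=\E w+\gamma\,\E\Bigl[n\cdot r-\frac wX\Bigr].
\]
Substitute this into \eqref{eq:loss}. The terms $\E w$ cancel. Using
$2w=|r|^2+q$, we obtain
\[
L(\pi,G^*)=|b|^2+\gamma\,\E\Bigl[\frac{2w-2X\,n\cdot r}{X}\Bigr]
=|b|^2+\gamma\,\E\Bigl[\frac{|r-Xn|^2+q}{X}\Bigr]-\gamma\,\E X.
\]
Finally, $\gamma\,\E X=\lambda$.

Let $\lambda=0$. Then $v=b$, so $\E[b\cdot r]=\E w-\E\,w(\mu-b+Z)$. Substitute
this into \eqref{eq:loss}.
\end{proof}

The proof conditions on $Z$. The principal could therefore do no better even if
she observed $Z$ for free.

\subsection{Step 2: nature's best responses to $\pi^*$}

\begin{proposition}[Worst cases]\label{prop:worst}
Every $G\in\mathcal G(\mu,\Sigma)$ satisfies $L(\pi^*,G)\le|b|^2-\lambda$. If
$\lambda=0$, equality always holds. If $\lambda>0$, it holds exactly when
$n\cdot\theta\ge n\cdot(\mu-b)$ almost surely.
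\end{proposition}

\begin{proof}
Full discretion loses $|b|^2$ in every state. For $\lambda>0$, apply
Lemma~\ref{lem:quad} with $\Var_G(n\cdot\theta)=s^2$ and $\lambda=B^2-s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lambda>0$ and $s=0$. Then $\Sigma n=0$, so \eqref{eq:eig}
gives $b=Bn$ and $\lambda=|b|^2$. By Lemma~\ref{lem:quad}, $\pi^*$ has zero loss
under every $G\in\mathcal G(\mu,\Sigma)$, and no mechanism has negative loss.

In the other cases, Propositions~\ref{prop:dec} and~\ref{prop:worst} give
$L(\pi^*,G)\le|b|^2-\lambda\le L(\pi,G^*)$. Taking $\pi=\pi^*$ and $G=G^*$ gives
$L(\pi^*,G^*)=|b|^2-\lambda$. The equality of the two values follows.
\end{proof}

\subsection{Comparative statics of the budget}

When $\lambda>0$, equation \eqref{eq:eig} can be rewritten as
\[
n\propto(\Sigma+\lambda I)^{-1}b,\qquad b^\top(\Sigma+\lambda I)^{-1}b=1.
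\]

\paragraph{The covariance $\Sigma$.}
For invertible $\Sigma$, we have $\lambda>0$ exactly when
$b^\top\Sigma^{-1}b>1$. With uncorrelated states of variances $\sigma_i^2$,
decision $i$ has weight proportional to $b_i/(\sigma_i^2+\lambda)$. A decision
thus counts for less when the agent's information about it matters more. For
$\Sigma=\sigma^2I$ the weights are proportional to the biases, as in the normal
model of \citet{F16}, and the optimal loss is $\min\{|b|^2,\sigma^2\}$.

\paragraph{The bias $b$.}
The optimal loss is the smaller of $|b|^2$ and
$\min_{|n|=1}\{|b|^2-(b\cdot n)^2+n^\top\Sigma n\}$. Scaling up the bias
therefore weakly raises the loss, but never above the variance of the state in
the direction of $b$. For invertible $\Sigma$, the weights point along
$\Sigma^{-1}b$ when the budget first becomes useful, and tend to the direction
of $b$ as the bias becomes large.

\section{Extensions}\label{sec:ext}

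We first give the principal less information than in the main model, and then
more.

\subsection{Unknown correlations}

Suppose that she knows only the means $\mu_i$ and the standard deviations
$\sigma_i>0$. By reflecting coordinates, assume that every $b_i\ge0$. Define
\[
\Lambda(t)=\frac{1}{1-t^2}\sum_{i=1}^d(b_i-t\sigma_i)_+^2,\qquad 0\le t<1.
\]

\begin{theorem}[A budget on selected decisions]\label{thm:corr}
This problem has a saddle point, and its optimal loss is
$|b|^2-\inf_t\Lambda(t)$. If $b_i\le\sigma_i$ for all $i$, full discretion is
optimal. Otherwise $\Lambda$ has a minimizer $t\in(0,1)$, and the budget with
weights
\[
n_i\propto(b_i-t\sigma_i)_+
\]
and ceiling $n\cdot(\mu-b)$ is optimal.
\end{theorem}

Call a mechanism \emph{separable} if the distribution of each $a_i$ depends only
on the report of $\theta_i$. By Theorem~\ref{thm:main} with $d=1$, the best
separable guarantee is $\sum_i\min\{b_i^2,\sigma_i^2\}$. For $b=(2,1)$ and
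$\sigma=(1,1)$ this equals $2$. The budget guarantees
$(7-\sqrt{13})/2\approx1.70$, whatever the correlation. The gain does not depend
on ignorance of the marginal distributions.

\begin{corollary}[Separation fails without transfers]\label{cor:sep}
Suppose that the budget of Theorem~\ref{thm:corr} gives positive weight to two
decisions with different ratios $b_i/\sigma_i$. Then there are marginal
distributions with the given means and variances such that, for a principal who
knows exactly these marginals, the budget is robustly optimal and every
separable mechanism is strictly worse.
\end{corollary}

Both results are proved in Appendix~\ref{app:corr}.

\subsection{A known prior}

Now let the principal know $G$, and write $L^*(G)=\inf_{\pi\in\Pi}L(\pi,G)$. The
prior satisfies a \emph{Poincar\'e inequality} with constant $C$ if
$\Var_G(f)\le C\,\E_G|\nabla f|^2$ for every Lipschitz $f$.

\begin{theorem}[Near-optimality for a known prior]\label{thm:prior}
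Let $G$ be absolutely continuous with mean $\mu$, and let it satisfy a
Poincar\'e inequality with constant $C$. Put $n=b/|b|$ and
$\sigma_b^2=\Var_G(n\cdot\theta)$. Then
\[
\frac{\sigma_b^2}{1+4C/|b|^2}\le L^*(G)\le\sigma_b^2.
\]
The budget with weights $n$ and ceiling $n\cdot(\mu-b)$ loses at most
$\sigma_b^2$.
\end{theorem}

The proof is in Appendix~\ref{app:prior}. Two standard facts make the bound
concrete. A product of distributions that each have constant $C$ also has
constant $C$ \citep{L01}. A log-concave distribution on $\R$ with variance
$\sigma^2$ has $C\le12\sigma^2$ \citep{B99}. For $d$ i.i.d.\ log-concave states
and a common bias $b_0$, it follows that
\[
\frac{\sigma^2}{1+48\sigma^2/(d\,b_0^2)}\le L^*(G)\le\sigma^2.
\]

\subsection{Many decisions and state-dependent bias}

Let $\theta_1,\dots,\theta_d$ be i.i.d.\ with a known distribution $F$. Let the
principal's ideal action on decision $i$ be
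$y(\theta_i)=\theta_i-\beta(\theta_i)$. Write $L_d^*$ for the infimum over $\Pi$
of her total loss $\E\sum_i(a_i-y(\theta_i))^2$.

\begin{assumption}[Regularity]\label{ass:reg}
$F$ is concentrated on an open interval $I$, has a continuous positive density
on $I$, and has finite variance. The bias $\beta:I\to\R$ is bounded and
measurable, with $\E_F\beta^2>0$.
\end{assumption}

Fix $x_0\in I$ and define
\[
T(x)=\int_{x_0}^x\beta(u)\,du-\tfrac12\beta(x)^2,\qquad
K=\frac{\Var_F(T)}{\E_F\beta^2}.
\]

\begin{theorem}[The cost of delegating many decisions]\label{thm:many}
Let Assumption~\ref{ass:reg} hold.
\begin{enumerate}
\item[(a)] $\liminf_{d\to\infty}L_d^*\ge K$.
\item[(b)] If $y$ is affine and strictly increasing, then $L_d^*\to K$. For a
constant bias, $K=\Var(\theta_1)$ and a budget attains the limit. For any other
such $y$, delegating a sphere attains it.
\item[(c)] Suppose that all difference quotients of $y$ lie in $[c_1,c_2]$, where
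$0<c_1\le c_2<\infty$, and that $F$ satisfies a Poincar\'e inequality with
constant $C$. Then $K>0$ and $L_d^*\le2Cc_2^3/c_1$ for all $d$. The optimal loss
per decision therefore has order exactly $1/d$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:many}. The two-point example of
Section~\ref{sec:info} shows that (a) needs some regularity of $F$.

\section{Discussion}\label{sec:disc}

\subsection{A price interpretation}

When $y$ is increasing, $T$ is, up to a constant and a factor of two, the payment
that would induce the principal's ideal action if money were available. A budget
imitates these payments by charging the agent in units of his own discretion.
Real payments can sum to any amount, whereas a budget fixes the sum in advance.
The required sum fluctuates by about $\sqrt{d\Var(T)}$, and the agent must absorb
this fluctuation by distorting his actions. A distortion of unit length changes
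the sum by at most about $\sqrt{d\,\E\beta^2}$. The squared ratio of the two
quantities is $K$. Theorem~\ref{thm:many}(a) says that no mechanism without
transfers avoids this cost.

\subsection{Scope and limitations}

Randomization is valuable in \citet{J26} and is not needed here. The reason is
the ambiguity set. With a known mean, nature is indifferent only where the loss
is affine, and this takes a lottery over caps. With a known covariance a
quadratic loss suffices, and a binding budget already has one. If the principal
also knew bounds on the state, $G^*$ would be infeasible and she might do better
than Theorem~\ref{thm:main} indicates.

All our results use quadratic losses, and the exact saddle points use a constant
bias. We do not find the exact Bayesian optimum for an arbitrary prior and a
fixed $d$. For biases that are not affine, we determine the order of the optimal
loss but not its limiting constant.

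\appendix

\section{Proof of Lemma~\ref{lem:env}}\label{app:env}

Incentive compatibility gives
\[
\rho(\theta)=\min_{\theta'}\sqrt{|\theta-m(\theta')|^2+q(\theta')}.
\]
Each function under the minimum is $1$-Lipschitz in $\theta$, so $\rho$ is too.
The bound $|r|\le\rho$ follows from $q\ge0$. This proves (a).

Squaring shows that $w(\theta)-|\theta|^2/2$ is a finite minimum of affine
functions of $\theta$. It is therefore concave and locally Lipschitz, and
$-m(\theta)$ is a supergradient at $\theta$. A finite concave function is
differentiable almost everywhere, and so is its restriction to any line. Where
the derivative exists, it agrees with every supergradient. This proves (b)
and~(c). \qed

\section{Proofs for unknown correlations}\label{app:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Suppose that $b_i\le\sigma_i$ for all $i$. Then
$\Lambda(t)\le|\sigma|^2(1-t)/(1+t)$, so $\inf\Lambda=0$. The matrix
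$\Sigma^*=bb^\top+\diag(\sigma_i^2-b_i^2)$ has the prescribed diagonal and gives
$\lambda=0$. By Theorem~\ref{thm:main}, nature can force the loss $|b|^2$, and
full discretion guarantees it.

Otherwise $\Lambda(t)\to\infty$ as $t\to1$. The function $\Lambda$ is
continuously differentiable, with $\Lambda'(0)=-2\,b\cdot\sigma<0$. It thus has a
minimizer $t\in(0,1)$. Put
\[
z_i=(b_i-t\sigma_i)_+,\qquad n=z/|z|,\qquad B=b\cdot n,\qquad s=\sigma\cdot n.
\]
The first-order condition is $(1-t^2)\,\sigma\cdot z=t|z|^2$. Since
$|z|^2=b\cdot z-t\,\sigma\cdot z$, it reduces to $s=tB$. Hence
$|z|=(1-t^2)B$ and
\[
\Lambda(t)=B|z|=B^2-s^2.
\]
Because $n\ge0$, every feasible $G$ has $\Var_G(n\cdot\theta)\le s^2$. By
Lemma~\ref{lem:quad}, the budget loses at most $|b|^2-\Lambda(t)$.

For the reverse bound, put $c_i=\min\{\sigma_i,b_i/t\}$ and
\[
\Sigma^*=cc^\top+\diag(\sigma_i^2-c_i^2).
\]
This matrix is positive semidefinite and has the prescribed diagonal. Whenever
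$n_i>0$ we have $c_i=\sigma_i$, so $\Sigma^*n=sc$. Therefore
\[
(bb^\top-\Sigma^*)n=Bb-sc=B(b-tc)=Bz=\Lambda(t)\,n.
\]
So $\Lambda(t)$ is the positive eigenvalue of $bb^\top-\Sigma^*$. Under the
distribution $G^*$ that Theorem~\ref{thm:main} associates with
$(\mu,\Sigma^*)$, every mechanism loses at least $|b|^2-\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Take the marginals of the distribution $G^*$ just constructed. The guarantee of
the budget holds for all their couplings, and $G^*$ is one of them. So the budget
remains optimal.

The loss of a separable mechanism depends only on the marginals, and so equals
its loss under $G^*$. If it were optimal, Proposition~\ref{prop:dec} would give
$q=0$ and $r=Xn$ almost surely. Fix $i$ with $n_i>0$. Here $v=c/s$ and $Z$ has
covariance $\diag(\sigma_j^2-c_j^2)$, so
\[
\theta_i=\mu_i+(X-B)\sigma_i/s.
\]
A separable mechanism is incentive compatible on each coordinate. Let $w_i$ be
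half the agent's loss on coordinate $i$, viewed as a function of $X$. Then
$w_i=n_i^2X^2/2$ for almost all $X>0$, and by continuity for all $X>0$.
Lemma~\ref{lem:env}(b) gives $w_i'=(\sigma_i/s)\,n_iX$ almost everywhere. Hence
$n_i=\sigma_i/s$. Since $n_i=(b_i-t\sigma_i)/|z|$, the ratio $b_i/\sigma_i$ is
the same for all $i$ with $n_i>0$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:prior}}\label{app:prior}

The upper bound is Lemma~\ref{lem:quad} with $B=|b|$. For the lower bound,
measure states and actions in units of $|b|$. This divides $L^*$, $\sigma_b^2$
and $C$ by $|b|^2$, so we may assume that $|b|=1$.

\medskip\noindent\emph{Step 1: a pointwise inequality.}
Fix $\pi\in\Pi$. Define $h=\rho$ where $\rho\ge1/2$, and $h=\rho^2+1/4$
elsewhere. Then $h$ is Lipschitz and is a continuously differentiable function
of $w$. By Lemma~\ref{lem:env}(c), $\nabla h=r/\max\{\rho,1/2\}$ almost
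everywhere. We claim that
\begin{equation}\label{eq:point}
\ell\ge(h-1)^2+\tfrac14|b-\nabla h|^2\qquad\text{almost everywhere.}
\end{equation}
Put $\eta=\min\{2\rho,1\}$ and $\xi=b\cdot r/\rho\le1$, with $\xi=1$ if $\rho=0$.
By \eqref{eq:loss} and $|r|\le\rho$,
\[
\ell=(\rho-1)^2+2\rho(1-\xi),\qquad
|b-\nabla h|^2\le(1-\eta)^2+2\eta(1-\xi).
\]
Since $\eta/4\le\rho$, it is enough to show that
\[
(\rho-1)^2-(h-1)^2\ge(1-\eta)^2/4.
\]
For $\rho\ge1/2$ both sides vanish. For $\rho<1/2$ the left side is
$(h-\rho)(2-\rho-h)$. Here $h-\rho=(1/2-\rho)^2=(1-\eta)^2/4$ and
$2-\rho-h\ge1$. This proves \eqref{eq:point}.

\medskip\noindent\emph{Step 2: integration.}
Take expectations in \eqref{eq:point}, and apply the Poincar\'e inequality to
$b\cdot\theta-h$. This gives
\[
L(\pi,G)\ge\Var(h)+\frac{1}{4C}\Var(b\cdot\theta-h).
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
\sigma_b^2\le\Bigl(\sqrt{\Var(h)}+\sqrt{\Var(b\cdot\theta-h)}\Bigr)^2
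\le(1+4C)\,L(\pi,G). \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Write $\bm\beta=(\beta(\theta_i))_{i\le d}$ and $\bm y=\theta-\bm\beta$. The
agent's preferences are unchanged, so Lemma~\ref{lem:env} applies. The
principal's loss in state $\theta$ is now
\[
\ell=|\bm\beta-r|^2+q=|\bm\beta|^2-2\bm\beta\cdot r+\rho^2.
\]
Since $|r|\le\rho$, it follows that
\begin{equation}\label{eq:two}
\ell\ge|\bm\beta-r|^2\qquad\text{and}\qquad\ell\ge(\rho-|\bm\beta|)^2.
\end{equation}

\subsection{Part (a)}

\noindent\emph{Step 1: truncation.}
Fix $\pi\in\Pi$ with expected loss $L$. Let $M=\sup|\beta|$ and $R=2M\sqrt d$, so
that $|\bm\beta|\le R/2$. Put
\[
\tilde\rho=\min\{\rho,R\},\qquad \tilde w=\tilde\rho^2/2,\qquad
\Delta=\tilde\rho-|\bm\beta|.
\]
The function $\tilde w$ is bounded and Lipschitz. Almost everywhere, its gradient
is $r$ on $\{\rho<R\}$ and $0$ on $\{\rho\ge R\}$. On the latter set,
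\eqref{eq:two} gives $\ell\ge(R-|\bm\beta|)^2\ge|\bm\beta|^2$. Thus, almost
surely,
\begin{equation}\label{eq:trunc}
|\nabla\tilde w-\bm\beta|^2\le\ell,\qquad \Delta^2\le\min\{\ell,R^2\}.
\end{equation}

\noindent\emph{Step 2: the envelope formula.}
Let $\varphi$ be bounded and measurable, with $\E_F\varphi=0$, and let it vanish
outside a compact subinterval of $I$. Let $f$ be the density of $F$, and set
\[
\tau(x)=\frac{1}{f(x)}\int_{(x,\infty)}\varphi\,dF.
\]
This function vanishes outside the same subinterval. It is bounded, since $f$ is
continuous and positive. Integration by parts gives
$\E_F[\varphi H]=\E_F[\tau H']$ for every Lipschitz $H$.

Put $S=d^{-1/2}\sum_i\varphi(\theta_i)$. Apply the identity in each coordinate,
and then use \eqref{eq:trunc} and the Cauchy--Schwarz inequality:
\[
\E[S\tilde w]=d^{-1/2}\sum_i\E[\tau(\theta_i)\,\partial_i\tilde w]
\ge\sqrt d\;\E_F[\tau\beta]-\|\tau\|_\infty\sqrt L.
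\]
The same identity with $H(x)=\int_{x_0}^x\beta$ gives
$\E_F[\tau\beta]=\E_F[\varphi H]$. By independence,
$\E[S|\bm\beta|^2]=\sqrt d\,\E_F[\varphi\beta^2]$. Since $T=H-\beta^2/2$ and
$\tilde w-|\bm\beta|^2/2=|\bm\beta|\Delta+\Delta^2/2$, we obtain
\begin{equation}\label{eq:key}
\sqrt d\;\E_F[\varphi T]
\le\|\tau\|_\infty\sqrt L+\E\bigl[S|\bm\beta|\Delta\bigr]+\tfrac12\E[S\Delta^2].
\end{equation}

\noindent\emph{Step 3: the limit.}
Independence and $\E_F\varphi=0$ give
\[
\E[S^2|\bm\beta|^2]=\E_F[\varphi^2\beta^2]+(d-1)\,\E_F\varphi^2\,\E_F\beta^2,
\qquad \E S^4\le3\|\varphi\|_\infty^4.
\]
By \eqref{eq:trunc}, the second term on the right of \eqref{eq:key} is at most
$\sqrt{L\,\E[S^2|\bm\beta|^2]}$. For the third, split according to whether
$|S|\le d^{1/4}$:
\[
\E[|S|\Delta^2]\le d^{1/4}L+R^2d^{-3/4}\,\E S^4
\le d^{1/4}\bigl(L+12M^2\|\varphi\|_\infty^4\bigr).
\]
Let $L_\infty=\liminf_dL_d^*$, which we may assume to be finite. Along a
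subsequence of dimensions, choose mechanisms whose losses tend to $L_\infty$.
Dividing \eqref{eq:key} by $\sqrt d$ and passing to the limit gives
\[
\E_F[\varphi T]\le\sqrt{L_\infty\,\E_F\varphi^2\,\E_F\beta^2}.
\]
The function $T$ grows at most linearly, so it lies in $L^2(F)$. The admissible
$\varphi$ are dense among the mean-zero functions in $L^2(F)$. Letting $\varphi$
tend to $T-\E_FT$ yields $L_\infty\ge K$.

\subsection{Part (b)}

If $\beta\equiv b_0$, then $T(x)=b_0x+\text{constant}$, so $K=\Var(\theta_1)$.
Lemma~\ref{lem:quad} with $n=b/|b|$ gives $L_d^*\le K$ for every $d$.

Otherwise translate states and actions so that $y(x)=\kappa x$, with $\kappa>0$
and $\kappa\neq1$. Since $\beta$ is bounded, so is $I$. Put $m_2=\E\theta_1^2$.
Then $T(x)=\kappa(1-\kappa)x^2/2+\text{constant}$, and
\[
K=\frac{\kappa^2\Var(\theta_1^2)}{4m_2}.
\]
Delegate the sphere of radius $\kappa\sqrt{dm_2}$ about the origin. The agent
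chooses its point in the direction of $\theta$, so the principal's loss is
\[
\kappa^2\,\E\bigl(|\theta|-\sqrt{dm_2}\bigr)^2
=\kappa^2\,\E\Biggl[\frac{(|\theta|^2-dm_2)^2/d}
{\bigl(|\theta|/\sqrt d+\sqrt{m_2}\bigr)^2}\Biggr].
\]
The numerator has mean $\Var(\theta_1^2)$ and is bounded in $L^2$, uniformly in
$d$. The denominator is at least $m_2$ and tends to $4m_2$ in probability. The
loss therefore tends to $K$. With part (a), this proves (b).

\subsection{Part (c)}

Here $T$ is Lipschitz, with $T'=\beta y'$ almost everywhere. As $y'\ge c_1$ and
$\E_F\beta^2>0$, the function $T$ is not constant on $I$. Hence $K>0$.

For the upper bound we follow \citet{F16} in converting payments into a budget.
Extend $y$ to $\R$ with the same bounds on its difference quotients. Define
\[
p(x)=\int_0^xy^{-1}(u)\,du,\qquad
\Phi(a)=\sum_i\bigl[p(a_i)-a_i^2/2\bigr].
\]
Let $z$ be a median of $\Phi(\bm y)$, and delegate $D=\{a:\Phi(a)=z\}$. This set
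is closed, and it is nonempty by the intermediate value theorem.

On $D$, half the agent's loss differs from
$J(a)=\sum_i[p(a_i)-\theta_ia_i]$ by a term that does not depend on $a$. His
choice therefore minimizes $J$ over $D$. The unconstrained minimizer of $J$ is
$\bm y$, and $1/c_2\le p''\le1/c_1$ almost everywhere. Thus
\[
\frac{|a-\bm y|^2}{2c_2}\le J(a)-J(\bm y)\le\frac{|a-\bm y|^2}{2c_1}
\qquad\text{for all }a.
\]
It follows that his choice satisfies
$|a-\bm y|^2\le(c_2/c_1)\dist(\bm y,D)^2$.

Let $\delta(a)$ be $\dist(a,D)$ multiplied by the sign of $\Phi(a)-z$. It is
$1$-Lipschitz, because a segment between points of opposite signs meets $D$. So
$\delta(\bm y)$ is a $c_2$-Lipschitz function of $\theta$, and zero is one of its
medians. A mean and a median differ by at most one standard deviation. The
Poincar\'e inequality for the product distribution now gives
\[
\E\dist(\bm y,D)^2\le2\Var\bigl(\delta(\bm y)\bigr)\le2Cc_2^2.
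\]
Hence $L_d^*\le2Cc_2^3/c_1$. \qed

\end{document}
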